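\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[K\"ahler upper bounds]{K\"ahler upper bounds for the volume spectrum and the Laplace spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the whole volume spectrum and the whole Laplace spectrum of a K\"ahler metric on a projective manifold by cohomological data, with the growth rates of the Weyl laws. For an integral K\"ahler class, these data are the dimension, the volume and the total scalar curvature.
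\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected K\"ahler manifold of complex dimension $n$, with K\"ahler form $\eta$. We study Gromov's \emph{volume spectrum} \cite{Gro88,Guth09} and the spectrum of the Laplacian,
\[
0<\omega_1(M,g)\le\omega_2(M,g)\le\cdots,\qquad 0=\lambda_0<\lambda_1(M,g)\le\lambda_2(M,g)\le\cdots .
\]
For a fixed metric, $\lambda_k$ grows like $k^{\frac1n}$ by Weyl's law, and $\omega_k$ grows like $k^{\frac1{2n}}$ by its analog \cite{LMN18}. Do upper bounds of these orders hold uniformly over a K\"ahler class?

For $n=1$ the answer is yes. This is due to Korevaar \cite{Kor93} for $\lambda_k$, with the optimal dependence on the genus found by Hassannezhad \cite{Has11}, and to Liokumovich \cite{Lio16} for $\omega_k$. For projective manifolds with $n\ge2$, Bourguignon--Li--Yau \cite{BLY94} bounded $\lambda_1$ on each K\"ahler class, and Kokarev \cite{Kok20} proved $\lambda_k\le Ck$. To our knowledge, the uniform bound with Weyl's exponent has remained open, and no uniform bound was known even for $\omega_1$. We answer the question for both spectra on all projective manifolds.

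\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $C=C(n)$ with the following property. If $(M,g)$ is a closed connected K\"ahler manifold of complex dimension $n$ whose K\"ahler class is integral, then for all $k\ge1$,
\begin{align*}
\omega_k(M,g)&\le C\,|M|^{\frac{2n-1}{2n}}\max\{k^{\frac1{2n}},\kappa^{\frac1{2n}}\},\\
\lambda_k(M,g)&\le C\,|M|^{-\frac1n}\max\{k^{\frac1n},\kappa^{\frac1n}\}.
\end{align*}
\end{theorem}

Here $|M|$ is the volume and
\[
\kappa:=|M|\,(1+\bar S_-)^n,\qquad \bar S_-:=\max\{0,-\bar S\},
\]
where $\bar S$ is the mean value of the scalar curvature. Both $|M|$ and $\kappa$ are determined by the numbers $[\eta]^n$ and $c_1(M)\cdot[\eta]^{n-1}$. No pointwise condition is imposed on $g$.

\begin{remark}
Some comments on the statement follow.
\begin{enumerate}
\item A Riemann surface of genus $\gamma\ge1$ and area $1$ has $\kappa=1+8\pi(\gamma-1)$. Thus Theorem \ref{thm:main} is the higher dimensional form of the bounds in \cite{Lio16} and \cite{Has11}.
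\item The powers of $k$ are optimal by the Weyl laws. The powers of $\kappa$ are optimal too. Take hyperbolic surfaces of genus $\gamma\to\infty$ with $\lambda_1$ bounded away from zero \cite{BBD88}, rescale them to area $1$, and let $M$ be the product of $n$ copies. Then $|M|=1$, $\kappa$ is comparable to $\gamma^n$, and $\lambda_1\ge c\gamma$. By Buser's inequality \cite{Bus82}, the Cheeger constant of $M$ is at least $c\sqrt\gamma$. Every sweepout bisects the volume at some time, so $\omega_1\ge c\sqrt\gamma$.
\item Integrality only simplifies the formulas. Theorem \ref{thm:general} applies to every K\"ahler class on a projective manifold. Our proof does not cover K\"ahler manifolds that are not projective.
\end{enumerate}
\end{remark}

\medskip
In Riemannian geometry, bounds of this type are known within a conformal class. See \cite{Kor93,Has11} for $\lambda_k$, Glynn-Adey--Liokumovich \cite{GL17} for $\omega_1$, and Z.~Wang \cite{Wang21} for all $\omega_k$. When $n\ge2$, two K\"ahler metrics on a complex manifold are conformal only if they are proportional, so those results give no constant that is uniform over a K\"ahler class. Our bounds are uniform even when the complex structure varies.

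\begin{corollary}\label{cor:uniform}
Let $n\ge2$, and let $\mc G$ be either of the following sets of metrics:
\begin{enumerate}
\item the K\"ahler metrics in a given K\"ahler class on a projective $n$-fold $M$;
\item the metrics $\eta(\cdot,J\cdot)$, where $(M,\eta)$ is a given closed connected symplectic $2n$-manifold with $[\eta]$ rational, and $J$ is any compatible integrable complex structure.
\end{enumerate}
There is $C=C(\mc G)$ such that $\omega_k(M,g)\le Ck^{\frac1{2n}}$ and $\lambda_k(M,g)\le Ck^{\frac1n}$ for all $g\in\mc G$ and $k\ge1$.
\end{corollary}

In case (2), the bound for $\lambda_1$ is due to Polterovich \cite{Pol98}. It fails if $J$ is not required to be integrable, by Buhovsky \cite{Buh13}.

\medskip
Gromov \cite{Gro93} approached upper bounds for the K\"ahler spectrum through Kato's inequality. That inequality compares heat traces, and a lower bound for the heat trace does not by itself control an individual eigenvalue. We use the following estimate instead.

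\begin{theorem}\label{thm:sum}
Let $E$ be a globally generated holomorphic line bundle on a closed connected K\"ahler manifold $(M,g)$, with $N=h^0(M,E)\ge2$. Then
\[
\lambda_1+\cdots+\lambda_{N-1}\le 4\pi nN\,\frac{c_1(E)\cdot[\eta]^{n-1}}{[\eta]^n}.
\]
\end{theorem}

The Bourguignon--Li--Yau inequality has the same right hand side and $(N-1)\lambda_1$ on the left. Equality holds for $\mc O(1)$ on $\mb{CP}^n$ with the Fubini--Study metric. We refer to \cite{AGL07} for bounds on $\lambda_1$ that use vector bundles.

\medskip
By the min-max theory of Almgren, Pitts \cite{Pi81} and Schoen--Simon \cite{SS81}, in the form of \cite{MN17}, $M$ contains a closed minimal hypersurface of area at most $\omega_1(M,g)$. It is smooth and embedded if $n\le3$, and in general away from a set of codimension at least $7$. Hence every K\"ahler metric on a projective manifold has a closed minimal hypersurface whose area is bounded in terms of the K\"ahler class.

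\subsection*{Idea of the proof}
We build on Wang's argument \cite{Wang21}, which develops ideas from \cite{CM08,Has11,GL17}. He measures volume with $g$, but takes balls in a conformal background metric $g_0$ with a lower Ricci bound. The \emph{thin} region, where these balls have small $g$-volume, is divided all at once. The length-area method controls each cut, and the bounded overlap of the balls controls their sum. The remaining pieces are divided repeatedly, and the cuts are summed along a tree.

In the conformal setting, the length-area method works because the top-degree energy is conformally invariant. In a K\"ahler class, the invariant quantity is the Dirichlet energy $\int_M\tr_\eta\eta_0$ of the identity map to another K\"ahler metric $g_0$. This is weaker, and we compensate by using a different background at every scale.

Given $N$, we choose a line bundle with at least $N$ sections and degree of order $N^{\frac1n}$. We map $M$ to projective space by a basis that is balanced for the volume of $g$, as in \cite{BLY94}. Then the preimage of every unit ball has volume at most $2|M|/N$. The pulled back metric has no lower Ricci bound. However, a twisted K\"ahler--Einstein equation and the Schwarz lemma produce a larger metric $g_0$ with $\Ric_{g_0}\ge-g_0$, in a class of comparable degree. For this background \emph{all} of $M$ is thin, and the energy is of order $N^{\frac1n}$. This is Theorem \ref{thm:thin}, the main new step.

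We then apply the thin decomposition with $N$ of order $2^jk$, for $j=1,2,\dots$. A member of the resulting $k$-sweepout uses the cuts in at most $2k$ pieces of each generation. These pieces fill a fraction of order $2^{-j}$ of $M$, while the energy is of order $(2^jk)^{\frac1n}$. The total area is therefore bounded by a geometric series, which converges when $n\ge2$.

\subsection*{Outline}
Section \ref{sec:pre} collects the tools from complex geometry and turns a tree decomposition into a sweepout. We construct the background metrics in Section \ref{sec:background} and use them to divide domains in Section \ref{sec:thin}. The results above are proved in Section \ref{sec:final}. Appendix \ref{sec:balanced} recalls why balanced bases exist.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
Throughout, $(M,g)$ is a closed connected K\"ahler manifold of complex dimension $n$, and $g=\eta(\cdot,J\cdot)$. Integrals and volumes $|\cdot|$ are taken with respect to $g$. We write $\mc H$ for the $(2n-1)$-dimensional Hausdorff measure of $g$. Given a second metric $g_0$, its open balls are denoted by $B^0_r(p)$.

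For a real $(1,1)$-form $\beta$, put $\tr_\eta\beta=n\beta\wedge\eta^{n-1}/\eta^n$. The Ricci form $\Ric(\eta)$ represents $2\pi c_1(M)$, and the scalar curvature is $2\tr_\eta\Ric(\eta)$. Line bundles are written additively, and $K$ is the canonical bundle. For a holomorphic line bundle $F$, set
\[
\sigma(F):=4\pi n\,\frac{c_1(F)\cdot[\eta]^{n-1}}{[\eta]^n}.
\]
If $\beta$ is a closed $(1,1)$-form representing $2\pi c_1(F)$, then
\begin{equation}\label{eq:slope}
\int_M2\tr_\eta\beta=\sigma(F)\,|M|.
\end{equation}
In particular $\sigma(K)=-\bar S$. When $M$ is projective, we fix an ample line bundle $L$, write $L^n$ for its top self-intersection number, and define
\begin{equation}\label{eq:Lambda}
\Lambda(N):=\bar S_-+\sigma(L)\Big(1+\big(N/L^n\big)^{\frac1n}\Big).
\end{equation}
Since $\sigma(L)>0$, we have $\Lambda(tN)\le t^{\frac1n}\Lambda(N)$ for $t\ge1$.

Next we recall the volume spectrum from \cite{MN17,LMN18}. Let $\mc Z$ be the space of mod $2$ cycles $\partial\Omega$, where $\Omega\subset M$ has finite perimeter, with the flat topology. The mass of $\partial\Omega$ in an open set $O$ is the perimeter $\Per(\Omega;O)$. The flat distance between $\partial\Omega$ and $\partial\Omega'$ is at most $|\Omega\,\triangle\,\Omega'|$. By Almgren's theorem \cite{Alm62}, $H^1(\mc Z;\mb Z_2)$ has exactly one nonzero class $\xi$. It is nonzero on the loop $\{\partial\Omega_t\}_{t\in[0,1]}$ whenever $\Omega_t$ is continuous in $L^1$ and $\Omega_1=M\setminus\Omega_0$.

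A \emph{$k$-sweepout} is a continuous map $\Psi$ from a finite simplicial complex to $\mc Z$ with $\Psi^*\xi^k\ne0$. It has \emph{no concentration of mass} if the mass of $\Psi(x)$ in a $g$-ball of radius $r$ tends to $0$ with $r$, uniformly in $x$ and in the center. The number $\omega_k(M,g)$ is the infimum, over all $k$-sweepouts with no concentration of mass, of the supremum of the mass of $\Psi(x)$.

\subsection{Adjoint bundles and balanced bases}
Besides Riemann--Roch and Kodaira vanishing, we use the following two results.

\begin{theorem}[Angehrn--Siu \cite{AS95}]\label{thm:AS}
If $L$ is ample, then $K+mL$ is globally generated for every integer $m\ge m_0:=\frac12(n^2+n+2)$.
\end{theorem}

\begin{theorem}[Aubin \cite{Aub78}, Yau \cite{Yau78}]\label{thm:AY}
Let $\beta$ be a smooth closed real $(1,1)$-form such that $[\beta]+2\pi c_1(K)$ is a K\"ahler class. Then this class contains a K\"ahler form $\eta_0$ with $\Ric(\eta_0)=-\eta_0+\beta$.
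\end{theorem}

A standard finite difference argument gives bundles with many sections and small degree.

\begin{lemma}\label{lem:bundle}
Let $M$ be projective. For every integer $N\ge2$ there is a globally generated line bundle $E$ with $h^0(M,E)\ge N$ such that $K+(2n+1)E$ is ample and
\[
\sigma(E)\le C_0\Lambda(N),\qquad \sigma\big(K+(2n+1)E\big)\le C_0\Lambda(N),
\]
where $C_0=C_0(n)$.
\end{lemma}

\begin{proof}
The Euler characteristic $\chi(m)$ of $K+mL$ is a polynomial in $m$ of degree $n$, with leading coefficient $L^n/n!$. It equals $h^0(M,K+mL)$ for $m\ge1$. Let $q=\lceil2(N/L^n)^{\frac1n}\rceil$. The $n$-th difference with step $q$ is
\[
\sum_{i=0}^n(-1)^{n-i}\binom ni\chi(2m_0+iq)=q^nL^n\ge2^nN.
\]
Hence $\chi(m)\ge N$ for some integer $m$ with
\[
2m_0\le m\le2m_0+n+2n(N/L^n)^{\frac1n}.
\]
Put $E=K+mL$. It is globally generated by Theorem \ref{thm:AS}. Moreover,
\[
K+(2n+1)E=(2n+2)(K+m_0L)+\big((2n+1)m-(2n+2)m_0\big)L
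\]
is the sum of a globally generated bundle and an ample one, so it is ample. The two inequalities follow from the linearity of $\sigma$, the bound on $m$, and $\sigma(K)\le\bar S_-$.
\end{proof}

Let $E$ be globally generated, and let $s_1,\dots,s_N$ be a basis of $H^0(M,E)$. In a local holomorphic frame, $s=(s_1,\dots,s_N)$ is a nowhere zero column vector. The expressions
\[
P:=\frac{ss^*}{|s|^2},\qquad \theta:=\ddb\log|s|^2
\]
do not depend on the frame. The matrix $P(x)$ is an orthogonal projection of rank one. The form $\theta\ge0$ represents $2\pi c_1(E)$. It is the pullback of the Fubini--Study form under the map $\Phi=[s]:M\to\mb{CP}^{N-1}$.

We give Hermitian matrices the norm $|A|^2=\tr A^2$. For a tangent vector $X$, let $ds(X)^\perp$ be the component of $ds(X)$ orthogonal to $\mb Cs$. Differentiating the two expressions gives
\begin{equation}\label{eq:dP}
|dP(X)|^2=\frac{2|ds(X)^\perp|^2}{|s|^2}=\theta(X,JX).
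\end{equation}

\begin{lemma}[Bourguignon--Li--Yau \cite{BLY94}; see also \cite{Don09}]\label{lem:balanced}
The basis can be chosen so that
\begin{equation}\label{eq:balanced}
\int_MP=\frac{|M|}{N}\,I.
\end{equation}
\end{lemma}

Such a basis is called \emph{balanced}. A proof is included in Appendix \ref{sec:balanced}. For a balanced basis and any $x,p\in M$,
\begin{equation}\label{eq:kernel}
\tr\big(P(x)P(p)\big)\ge0\qquad\text{and}\qquad\int_M\tr\big(P(\cdot)P(p)\big)=\frac{|M|}N.
\end{equation}

\subsection{The length-area method}
We need the following version of \cite[Section 2.3]{Wang21}, in which the two metrics need not be conformal.

\begin{proposition}\label{prop:length area}
Let $g_0$ be a Riemannian metric on $M$ with $g_0\le e\,g$ for a continuous function $e$. For every open set $U$ and every $p\in M$, there is $t\in(\frac12,1)$ such that
\[
\mc H\big(U\cap\{\dist_{g_0}(p,\cdot)=t\}\big)\le2\int_{U\cap B_1^0(p)}\sqrt e .
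\]
\end{proposition}

\begin{proof}
The Lipschitz function $f=\dist_{g_0}(p,\cdot)$ satisfies $|df(X)|\le|X|_{g_0}\le\sqrt e\,|X|_g$ almost everywhere. By the co-area formula for $g$,
\[
\int_{1/2}^1\mc H\big(U\cap f^{-1}(t)\big)\,dt\le\int_{U\cap B^0_1(p)}|\nabla f|_g\le\int_{U\cap B_1^0(p)}\sqrt e .
\]
Choose $t$ at which the integrand on the left is at most its mean.
\end{proof}

\subsection{Tree decomposition}
A \emph{tree decomposition} of $M$ is a sequence $\mc U_0=\{M\},\mc U_1,\mc U_2,\dots$ of finite families of pairwise disjoint nonempty open sets with the following properties:
\begin{itemize}
\item each member of $\mc U_{j+1}$ lies in a member of $\mc U_j$, and is called its \emph{child};
\item for $U\in\mc U_j$, the \emph{cut} $\Gamma_j(U):=U\setminus\bigcup\{\text{children of }U\}$ has finite $\mc H$-measure;
\item $\max_{U\in\mc U_j}|U|\to0$ as $j\to\infty$.
\end{itemize}
Given $k$, define
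\[
b_j:=\max\Big\{\sum_{U\in\mc A}\mc H(\Gamma_j(U)):\ \mc A\subset\mc U_j,\ \#\mc A\le2k\Big\}.
\]

The next proposition uses the polynomial sweepouts of Gromov and Guth \cite{Gro88,Guth09}. Unlike the finite trees of \cite{GL17,Wang21}, our tree is infinite, so there are no last pieces whose widths must be estimated.

\begin{proposition}\label{prop:tree}
For every tree decomposition, $\omega_k(M,g)\le\sum_{j\ge0}b_j$.
\end{proposition}

\begin{proof}
We may assume that the series converges. Cuts have volume zero, so the volume of each set is the sum of the volumes of its children. We can therefore assign to each $U\in\mc U_j$ a closed interval $I(U)$ of length $|U|$, so that $I(M)=[0,|M|]$ and the intervals of the children of $U$ tile $I(U)$.

Almost every $x\in M$ lies in one member of each $\mc U_j$. The corresponding intervals shrink to a point $\tau(x)$, which defines a measurable function $\tau$. A real number lies in at most two intervals of each generation. Hence every level set of $\tau$ has volume zero.

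For $a$ in the unit sphere $S^k\subset\mb R^{k+1}$, put
\[
p_a(t)=a_0+a_1t+\cdots+a_kt^k,\qquad \Omega_a=\{x:p_a(\tau(x))<0\}.
\]
Call $U\in\mc U_j$ \emph{active} if $p_a$ has a root in $I(U)$. Each generation has at most $2k$ active sets.

\begin{claim}\label{claim:perimeter}
For every open set $O\subset M$,
\[
\Per(\Omega_a;O)\le\sum_{j\ge0}\ \sum_{U\in\mc U_j\ \mathrm{active}}\mc H(\Gamma_j(U)\cap O).
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:perimeter}]
Let $\Omega^l$ be the union of those $U\in\mc U_l$ for which $p_a<0$ on all of $I(U)$. Up to a null set, $\Omega^l$ and $\Omega_a$ differ only within the active members of $\mc U_l$. Thus $|\Omega^l\,\triangle\,\Omega_a|\to0$.

Let $F_l$ be the union of the cuts of the active sets of generations $j<l$, and let $x\notin F_l$. Start from $M$. As long as the current set is active and has generation less than $l$, pass to its child that contains $x$. The process stops at an open set $U\ni x$ that is either inactive or a member of $\mc U_l$. In the first case $p_a$ has constant sign on $I(U)$. In both cases the indicator function of $\Omega^l$ is almost everywhere constant on $U$.

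The measure theoretic boundary of $\Omega^l$ is therefore contained in $F_l$. By \cite[4.5.6 and 4.5.11]{Fed69}, $\Omega^l$ has finite perimeter and $\Per(\Omega^l;O)\le\mc H(F_l\cap O)$. The claim follows from the lower semicontinuity of perimeter.
\end{proof}

The set $\{p_a\circ\tau=0\}$ is null. Hence $\Omega_{-a}=M\setminus\Omega_a$ up to a null set, and $a\mapsto\Omega_a$ is continuous in $L^1$ by dominated convergence. So $\Psi([a])=\partial\Omega_a$ is a continuous map $\mb{RP}^k\to\mc Z$, and $\Psi^*\xi$ is nonzero on the loop given by a path from $a$ to $-a$. Thus $\Psi^*\xi$ generates $H^1(\mb{RP}^k;\mb Z_2)$, and $\Psi$ is a $k$-sweepout. By Claim \ref{claim:perimeter}, its mass is at most $\sum b_j$.

It remains to exclude concentration of mass. Let $G_l$ be the union of all cuts of generations $j<l$. Claim \ref{claim:perimeter} gives
\[
\Per(\Omega_a;O)\le\mc H(G_l\cap O)+\sum_{j\ge l}b_j.
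\]
The last term is small for large $l$. For fixed $l$, the restriction of $\mc H$ to $G_l$ is a finite measure without atoms on a compact space. It is therefore uniformly small on small balls.
\end{proof}

\section{Making a K\"ahler manifold thin}\label{sec:background}

In this section we construct a background metric whose unit balls all have small $g$-volume. The combination of a twisted K\"ahler--Einstein equation with the Schwarz lemma \cite{Lu68} is familiar in K\"ahler geometry; see for example \cite{WY16}. What matters here is that the resulting constant does not depend on the dimension of the target projective space.

\begin{theorem}\label{thm:thin}
Let $M$ be projective. For every integer $N\ge2$ there are a K\"ahler metric $g_0$ and a smooth positive function $e$ on $M$ such that
\begin{enumerate}
\item $\Ric_{g_0}\ge-g_0$;
\item $|B_1^0(p)|\le2|M|/N$ for all $p\in M$;
\item $g_0\le e\,g$ and $\int_Me\le C_0\Lambda(N)|M|$.
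\end{enumerate}
\end{theorem}

\begin{proof}
Take $E$ from Lemma \ref{lem:bundle}. Let $P$, $\theta$ and $\Phi$ come from a balanced basis of $H^0(M,E)$. Since $K+(2n+1)E$ is ample, Theorem \ref{thm:AY} gives a K\"ahler form $\eta_0$ with
\begin{equation}\label{eq:KE}
\Ric(\eta_0)=-\eta_0+(2n+1)\theta,\qquad[\eta_0]=2\pi c_1\big(K+(2n+1)E\big).
\end{equation}
Let $g_0$ be its metric. As $\theta\ge0$, (1) holds.

Put $e=\tr_\eta\eta_0$. This is the sum of the $n$ positive eigenvalues of $\eta_0$ with respect to $\eta$, so $g_0\le e\,g$. By \eqref{eq:slope} and Lemma \ref{lem:bundle},
\[
\int_Me=\tfrac12\sigma\big(K+(2n+1)E\big)|M|\le C_0\Lambda(N)|M|.
\]
This proves (3).

\begin{claim}\label{claim:schwarz}
We have $\theta\le\eta_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:schwarz}]
Let $u=\tr_{\eta_0}\theta$, and let $x$ be a maximum point of $u$. Choose holomorphic normal coordinates for $\eta_0$ at $x$. After a unitary change of basis, $\Phi(x)$ is the origin of an affine chart with coordinates $w$. The Fubini--Study form $\ddb\log(1+|w|^2)$ has coefficients
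\[
h_{a\bar b}=\delta_{ab}-\delta_{ab}|w|^2-\bar w_aw_b+O(|w|^4).
\]
Differentiating $u=g_0^{i\bar j}h_{a\bar b}\Phi^a_i\overline{\Phi^b_j}$ twice at $x$ gives the Chern--Lu formula
\[
\sum_l\partial_l\partial_{\bar l}u=\sum_{a,i,l}|\Phi^a_{il}|^2+\langle\Ric(\eta_0),\theta\rangle-u^2-|\theta|^2 .
\]
Here the inner product is that of Hermitian matrices in these coordinates, so that $\langle\eta_0,\theta\rangle=u$ and $|\theta|^2\ge u^2/n$. By \eqref{eq:KE} and the maximum principle, at $x$ we have
\[
0\ge-u+(2n+1)|\theta|^2-u^2-|\theta|^2\ge u^2-u.
\]
Thus $u\le1$ on $M$. Since $\theta\ge0$, it follows that $\theta\le u\,\eta_0\le\eta_0$.
\end{proof}

By \eqref{eq:dP} and Claim \ref{claim:schwarz}, the map $P$ is $1$-Lipschitz with respect to $g_0$. For $x\in B^0_1(p)$ we get
\[
\tr\big(P(x)P(p)\big)=1-\tfrac12|P(x)-P(p)|^2\ge\tfrac12.
\]
Now \eqref{eq:kernel} gives $\frac12|B^0_1(p)|\le|M|/h^0(M,E)\le|M|/N$, which is (2).
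\end{proof}

\section{Dividing thin domains}\label{sec:thin}

The following lemma adapts the decomposition of thin domains in \cite[Lemma 3.1]{Wang21}. The cost of dividing $U$ involves the energy density on $U$ only, which will let us sum over a tree.

\begin{lemma}\label{lem:divide}
There is $C_1=C_1(n)$ with the following property. Let $g_0$ be a Riemannian metric on $M$ with $\Ric_{g_0}\ge-g_0$ and $g_0\le e\,g$, where $e$ is continuous. Suppose that $|B^0_1(p)|\le\alpha$ for all $p\in M$. Then every open set $U\subset M$ contains finitely many pairwise disjoint open sets $U_i$ such that
\[
|U_i|\le\alpha\qquad\text{and}\qquad\mc H\Big(U\setminus\bigcup_iU_i\Big)\le C_1\int_U\sqrt e .
\]
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_m$ be a maximal set of points whose mutual $g_0$-distances are at least $\frac12$. The balls $B^0_{1/2}(p_i)$ cover $M$, and the balls $B^0_{1/4}(p_i)$ are disjoint. If $x\in B_1^0(p_i)$, then
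\[
B^0_{1/4}(p_i)\subset B^0_{5/4}(x)\subset B^0_{9/4}(p_i).
\]
By the Bishop--Gromov inequality, the first of these balls has at least a fraction $c(n)>0$ of the $g_0$-volume of the third. Hence $x$ lies in at most $1/c(n)$ of the balls $B^0_1(p_i)$.

Let $f_i=\dist_{g_0}(p_i,\cdot)$, and let $t_i\in(\frac12,1)$ be given by Proposition \ref{prop:length area} for $U$ and $p_i$. Define
\[
U_i=U\cap\{f_i<t_i\}\cap\bigcap_{l<i}\{f_l>t_l\}.
\]
These sets are open and disjoint. Also $U_i\subset B^0_1(p_i)$, so $|U_i|\le\alpha$.

Suppose that $x\in U$ lies on none of the spheres $\{f_i=t_i\}$. Then $x\in U_i$ for the least $i$ with $f_i(x)<t_i$, and such an $i$ exists because $t_i>\frac12$. Consequently
\[
\mc H\Big(U\setminus\bigcup_iU_i\Big)\le\sum_i\mc H\big(U\cap\{f_i=t_i\}\big)\le2\sum_i\int_{U\cap B^0_1(p_i)}\sqrt e\le\frac2{c(n)}\int_U\sqrt e .\qedhere
\]
\end{proof}

\section{The K\"ahler upper bounds}\label{sec:final}

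We begin with the eigenvalue sums. The proof is an averaging argument in the spirit of Kr\"oger \cite{Kro92}, applied to the test functions of \cite{BLY94}.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $P$ come from a balanced basis of $H^0(M,E)$. By \eqref{eq:dP} and \eqref{eq:slope},
\[
\int_M|P|^2=|M|,\qquad\int_M|\nabla P|^2=\int_M2\tr_\eta\theta=\sigma(E)|M|.
\]
Let $\{\varphi_j\}_{j\ge0}$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\lambda_j$, and put
\[
c_j=\frac N{|M|}\Big|\int_M\varphi_jP\Big|^2.
\]
Parseval's identity, applied to the entries of $P$, gives
\[
\sum_{j\ge0}c_j=N,\qquad\sum_{j\ge0}\lambda_jc_j=N\sigma(E).
\]
By \eqref{eq:balanced} we have $c_0=1$. Next, \eqref{eq:kernel} and the inequality $2\varphi_j(x)\varphi_j(y)\le\varphi_j(x)^2+\varphi_j(y)^2$ give
\[
c_j=\frac N{|M|}\iint\varphi_j(x)\varphi_j(y)\tr\big(P(x)P(y)\big)\le\frac N{|M|}\iint\varphi_j(x)^2\tr\big(P(x)P(y)\big)=1.
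\]
Thus $0\le c_j\le1$ and $\sum_{j\ge1}c_j=N-1$. It follows that
\[
N\sigma(E)-\sum_{j=1}^{N-1}\lambda_j=\sum_{j=1}^{N-1}(\lambda_{N-1}-\lambda_j)(1-c_j)+\sum_{j\ge N}(\lambda_j-\lambda_{N-1})c_j\ge0.\qedhere
\]
\end{proof}

We can now prove the general form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:general}
For every $n\ge2$ there is $C_2=C_2(n)$ with the following property. Let $M$ be a projective manifold of dimension $n$, let $L$ be an ample line bundle, and let $g$ be any K\"ahler metric on $M$. Then, with $\Lambda$ as in \eqref{eq:Lambda},
\[
\omega_k(M,g)\le C_2\,|M|\,\Lambda(k)^{\frac12}\qquad\text{and}\qquad\lambda_k(M,g)\le C_2\,\Lambda(k)
\]
for all $k\ge1$.
\end{theorem}

\begin{proof}
Fix $k$. For $j\ge1$, let $g_j$ and $e_j$ be given by Theorem \ref{thm:thin} with $N=2^{j+1}k$. The unit balls of $g_j$ have $g$-volume at most $2^{-j}|M|/k$, and
\begin{equation}\label{eq:energy}
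\int_Me_j\le C_0\,2^{\frac{j+1}n}\Lambda(k)|M|.
\end{equation}
Set $\mc U_0=\{M\}$. Given $\mc U_j$, divide each of its members by Lemma \ref{lem:divide}, using the metric $g_{j+1}$. Let $\mc U_{j+1}$ consist of the nonempty sets obtained in this way. This is a tree decomposition, and
\begin{gather}
|U|\le2^{-j}|M|/k\qquad\text{for }U\in\mc U_j,\ j\ge1,\label{eq:volume}\\
\mc H(\Gamma_j(U))\le C_1\int_U\sqrt{e_{j+1}}\qquad\text{for }U\in\mc U_j,\ j\ge0.\label{eq:cut}
\end{gather}

\begin{claim}\label{claim:decay}
For every $j\ge0$, we have $b_j\le2C_1C_0^{\frac12}\,2^{-\frac j4}\,|M|\,\Lambda(k)^{\frac12}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:decay}]
Let $\mc A\subset\mc U_j$ have at most $2k$ members, and let $W$ be their union. Then $|W|\le2^{1-j}|M|$. This follows from \eqref{eq:volume} for $j\ge1$ and is trivial for $j=0$. The members of $\mc A$ are disjoint. So \eqref{eq:cut}, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
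\begin{align*}
\sum_{U\in\mc A}\mc H(\Gamma_j(U))&\le C_1\int_W\sqrt{e_{j+1}}\le C_1|W|^{\frac12}\Big(\int_Me_{j+1}\Big)^{\frac12}\\
&\le C_1C_0^{\frac12}\,2^{\frac12+\frac1n}\,2^{-\frac{n-1}{2n}j}\,|M|\,\Lambda(k)^{\frac12}.
\end{align*}
Since $n\ge2$, we have $\frac12+\frac1n\le1$ and $\frac{n-1}{2n}\ge\frac14$.
\end{proof}

The bound for $\omega_k$ follows from Proposition \ref{prop:tree} by summing over $j$.

For $\lambda_k$, take $E$ from Lemma \ref{lem:bundle} with $N=2k$, and let $N'=h^0(M,E)\ge2k$. By Theorem \ref{thm:sum},
\[
(N'-k)\lambda_k\le\lambda_k+\cdots+\lambda_{N'-1}\le N'\sigma(E).
\]
Therefore $\lambda_k\le2\sigma(E)\le2C_0\Lambda(2k)\le4C_0\Lambda(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Lefschetz theorem on $(1,1)$-classes and the Kodaira embedding theorem, $[\eta]=c_1(L)$ for an ample line bundle $L$. Then $\sigma(L)=4\pi n$ and $L^n=n!\,|M|$. Hence
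\[
\Lambda(k)\le4\pi n\Big(1+\bar S_-+\big(k/|M|\big)^{\frac1n}\Big)=4\pi n\,|M|^{-\frac1n}\big(\kappa^{\frac1n}+k^{\frac1n}\big),
\]
and Theorem \ref{thm:general} gives both inequalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
In case (1), fix an ample line bundle $L$. The numbers $|M|$ and $\Lambda(1)$ are the same for all $g\in\mc G$, and $\Lambda(k)\le k^{\frac1n}\Lambda(1)$. So Theorem \ref{thm:general} applies with a uniform constant.

In case (2), rescale $\eta$ so that its class is integral. The first Chern class is the same for all compatible $J$, because compatible almost complex structures form a connected space. Thus $|M|$ and $\kappa$ do not depend on $J$, and Theorem \ref{thm:main} applies.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:balanced}}\label{sec:balanced}

We give the usual variational argument. Start with any basis $s$, with associated $P$ and $\theta$. For positive definite Hermitian $N\times N$ matrices $H$ with $\det H=1$, consider the continuous function
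\[
\mc F(H)=\int_M\log\tr(HP).
\]

\medskip
\noindent{\bf Step 1: }{\em $\mc F$ attains its minimum.}

For a unit vector $v\in\mb C^N$, let
\[
u_v=\log\langle Pv,v\rangle=\log\big(|\langle s,v\rangle|^2/|s|^2\big).
\]
This function is $\theta$-plurisubharmonic. Since the $s_a$ are linearly independent, $\max_M\langle Pv,v\rangle$ is a positive continuous function of $v$. So $\sup_Mu_v$ is bounded below independently of $v$. The $\theta$-plurisubharmonic functions with supremum $0$ form a bounded subset of $L^1(M)$; see \cite[Chapter 8]{GZ17}. Hence $\int_Mu_v\ge-A$ for a constant $A$ that does not depend on $v$.

Let $h$ be the largest eigenvalue of $H$, with unit eigenvector $v$. Then $\tr(HP)\ge h\langle Pv,v\rangle$, so
\[
\mc F(H)\ge|M|\log h-A.
\]
As $\det H=1$, the sublevel sets of $\mc F$ are compact. Thus there is a minimizer $H_0$.

\medskip
\noindent{\bf Step 2: }{\em The basis $H_0^{1/2}s$ is balanced.}

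The function associated with this basis is $H\mapsto\mc F(H_0^{1/2}HH_0^{1/2})-\mc F(H_0)$, which is minimal at $H=I$. Let $P'$ be the projection associated with the new basis. Differentiating along $H=\exp(tB)$ gives $\int_M\tr(BP')=0$ for every Hermitian $B$ with $\tr B=0$. Therefore $\int_MP'$ is a multiple of $I$. Its trace is $|M|$, which proves \eqref{eq:balanced}.\qed

\begin{thebibliography}{Wang21}

\bibitem[Alm62]{Alm62} F. J. Almgren, Jr., \emph{The homotopy groups of the integral cycle groups}, Topology \textbf{1} (1962), 257--299.

\bibitem[AS95]{AS95} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[AGL07]{AGL07} C. Arezzo, A. Ghigi and A. Loi, \emph{Stable bundles and the first eigenvalue of the Laplacian}, J. Geom. Anal. \textbf{17} (2007), 375--386.

\bibitem[Aub78]{Aub78} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.

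\bibitem[BLY94]{BLY94} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. \textbf{69} (1994), 199--207.

\bibitem[Buh13]{Buh13} L. Buhovsky, \emph{Unboundedness of the first eigenvalue of the Laplacian in the symplectic category}, J. Topol. Anal. \textbf{5} (2013), 13--56.

\bibitem[Bus82]{Bus82} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem[BBD88]{BBD88} P. Buser, M. Burger and J. Dodziuk, \emph{Riemann surfaces of large genus and large $\lambda_1$}, Lecture Notes in Math. \textbf{1339}, Springer, 1988, 54--63.

\bibitem[CM08]{CM08} B. Colbois and D. Maerten, \emph{Eigenvalues estimate for the Neumann problem of a bounded domain}, J. Geom. Anal. \textbf{18} (2008), 1022--1032.

\bibitem[Don09]{Don09} S. K. Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. \textbf{5} (2009), 571--618.

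\bibitem[Fed69]{Fed69} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[GL17]{GL17} P. Glynn-Adey and Y. Liokumovich, \emph{Width, Ricci curvature, and minimal hypersurfaces}, J. Differential Geom. \textbf{105} (2017), 33--54.

\bibitem[Gro88]{Gro88} M. Gromov, \emph{Dimension, nonlinear spectra and width}, Lecture Notes in Math. \textbf{1317}, Springer, 1988, 132--184.

\bibitem[Gro93]{Gro93} M. Gromov, \emph{Metric invariants of K\"ahler manifolds}, Differential geometry and topology (Alghero, 1992), World Scientific, 1993, 90--116.

\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics \textbf{26}, 2017.

\bibitem[Guth09]{Guth09} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem[Has11]{Has11} A. Hassannezhad, \emph{Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem}, J. Funct. Anal. \textbf{261} (2011), 3419--3436.

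\bibitem[Kok20]{Kok20} G. Kokarev, \emph{Bounds for Laplace eigenvalues of K\"ahler metrics}, Adv. Math. \textbf{365} (2020), 107061.

\bibitem[Kor93]{Kor93} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. \textbf{37} (1993), 73--93.

\bibitem[Kr\"o92]{Kro92} P. Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. \textbf{106} (1992), 353--357.

\bibitem[Lio16]{Lio16} Y. Liokumovich, \emph{Families of short cycles on Riemannian surfaces}, Duke Math. J. \textbf{165} (2016), 1363--1379.

\bibitem[LMN18]{LMN18} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. \textbf{187} (2018), 933--961.

\bibitem[Lu68]{Lu68} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem[MN17]{MN17} F. C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. \textbf{209} (2017), 577--616.

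\bibitem[Pit81]{Pi81} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.

\bibitem[Pol98]{Pol98} L. Polterovich, \emph{Symplectic aspects of the first eigenvalue}, J. Reine Angew. Math. \textbf{502} (1998), 1--17.

\bibitem[SS81]{SS81} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[Wang21]{Wang21} Z. Wang, \emph{Conformal upper bounds for the volume spectrum}, Geom. Funct. Anal. \textbf{31} (2021), 992--1012.

\bibitem[WY16]{WY16} D. Wu and S.-T. Yau, \emph{Negative holomorphic curvature and positive canonical bundle}, Invent. Math. \textbf{204} (2016), 595--604.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

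\end{thebibliography}

\end{document}
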